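\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ninv}{\operatorname{ninv}}
\renewcommand{\dj}{\boldsymbol{\delta}_\vee}
\newcommand{\dm}{\boldsymbol{\delta}_\wedge}

\title{The canonical complex of the weak order by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of D.~Albertin and V.~Pilaud that identifies the canonical complex of the weak order with the complex of semi-crossing arc bidiagrams.
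It consists in sorting a permutation as far as a prescribed set of inversions allows, and rests on two elementary lemmas about descents.
We assume neither N.~Reading's bijection between permutations and non-crossing arc diagrams, nor the flagness of canonical join complexes, nor even that the weak order is a lattice.
We then apply the same arguments to lattice quotients, where they simplify the computation of the Kreweras maps and prove a conjecture of D.~Albertin and V.~Pilaud.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}
\label{sec:intro}

The canonical complex of a finite semidistributive lattice has one face for each interval~$[x,y]$, made of the canonical joinands of~$x$ and the canonical meetands of~$y$.
It was introduced by D.~Albertin and V.~Pilaud~\cite{AP}, who proved that its faces for the weak order on permutations are the semi-crossing arc bidiagrams.
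Their proof combines a comparison of irreducible permutations with the theorem of N.~Reading~\cite{Rea15} that canonical join representations of permutations are non-crossing arc diagrams.

The difficulty lies in showing that every set of pairwise non-crossing arcs comes from a permutation.
N.~Reading groups the arcs into connected components, proves by a case analysis that the relation ``is left of'' on components has no cycle, and reads the components in a suitable order.
Alternatively, one can establish that the weak order is a semidistributive lattice, compute its bijection~$\kappa$ between join and meet irreducibles, and apply general theory, namely the flagness theorem of E.~Barnard~\cite{Bar} and the description of canonical join representations by pairwise conditions in~\cite[Thm.~5.12]{RST} or~\cite[Sect.~6]{BH}.
The bijection has also been extended to acyclic reorientation lattices~\cite{Pil} and, by a reconstruction in two steps announced in~\cite{BC}, to framing lattices.

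In the first part of this paper, we prove the theorem of~\cite{AP} directly from the definitions (\cref{thm:main}).
An arc prescribes some inversions, some non-inversions, and the adjacency of its endpoints.
We impose \emph{only the inversions}.
These constraints are all satisfied by~$n \cdots 21$, so there is no acyclicity to prove.
We then take any minimal permutation satisfying them, and a few lines show that it satisfies the other constraints as well.
The lattice property and the semidistributivity of the weak order, which are classical~\cite{GR, DC}, come out of the same argument.

Several ingredients are borrowed.
\cref{lem:crossings} is essentially the comparison of~\cite[Sect.~3.2]{AP}.
The first half of \cref{lem:oneDescent} is~\cite[Prop.~2.3]{Rea15}, and the swap in \cref{prop:join} is used, for a join already known to exist, in the proof of~\cite[Thm.~2.4]{Rea15}.
The idea of recognizing a canonical joinand~$j$ by comparing the other joinands with~$\kappa(j)$ comes from~\cite{Bar, RST, BH}.
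Our contribution is to show that these few facts about words, together with \cref{lem:allDescents}, already give the whole theorem, with no planar argument and no general lattice theory.

In the second part, which is not needed for the first, we turn to lattice quotients of the weak order.
We recover their canonical complexes and the algorithm of~\cite{AP} for their Kreweras maps, the latter in a simpler form.
This form implies the conjecture stated at the end of~\cite[Sect.~3.3]{AP}, of which we know no earlier proof.


\section{The canonical complex of the weak order}
\label{sec:weakOrder}

This section contains the complete proof of the main theorem.
After recalling the definitions (\cref{subsec:recollection}), we express crossings as inequalities (\cref{subsec:crossings}) and prove two lemmas on descents (\cref{subsec:descents}).
We deduce the descriptions of permutations by non-crossing arc diagrams (\cref{subsec:NCADs}) and of intervals by semi-crossing arc bidiagrams (\cref{subsec:SCABs}).

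\subsection{Recollection on lattices and arcs}
\label{subsec:recollection}

An element of a finite lattice is \defn{join} (resp.~\defn{meet}) \defn{irreducible} if it has exactly one lower (resp.~upper) cover.

\begin{definition}
A set~$J$ is the \defn{canonical join representation} of~$x$ if $\bigvee J = x$, no proper subset of~$J$ has join~$x$ ($J$ is \defn{irredundant}), and whenever~$\bigvee S = x$, each element of~$J$ is below an element of~$S$.
\defn{Canonical meet representations} are defined dually.
A finite lattice is \defn{semidistributive} if all its elements have both representations.
Its \defn{canonical complex}~\cite{AP} then has as vertex set the disjoint union of the join irreducibles and the meet irreducibles, and as faces the disjoint unions~$J \sqcup M$, where $J$ is a canonical join representation, $M$ is a canonical meet representation, and~$\bigvee J \le \bigwedge M$.
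\end{definition}

We regard a permutation~$\sigma \in \Sn$ as a word on the letters~$1, \dots, n$.
A pair~$(u,v)$ with~$u < v$ is an \defn{inversion} of~$\sigma$ if $v$ precedes~$u$, and a \defn{non-inversion} otherwise.
These pairs form the sets~$\inv(\sigma)$ and~$\ninv(\sigma)$.
The \defn{weak order} is defined by~$\sigma \le \tau$ if~$\inv(\sigma) \subseteq \inv(\tau)$, that is, if~$\inv(\sigma) \cap \ninv(\tau) = \varnothing$.
A \defn{descent} (resp.~\defn{ascent}) is a factor~$ba$ (resp.~$ab$) of two adjacent letters with~$a < b$.
The lower covers of~$\sigma$ are obtained by swapping the letters of a descent~$ba$, which removes the inversion~$(a,b)$ and changes no other pair.

\begin{definition}[\cite{Rea15, AP}]
\label{def:arcs}
An \defn{arc}~$\alpha = (a,b,A,B)$ consists of integers~$1 \le a < b \le n$ and a partition~$A \sqcup B$ of~${]a,b[} = \{a+1, \dots, b-1\}$.
It is drawn from~$a$ to~$b$, over~$A$ and under~$B$.
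Given a second arc~$\alpha' = (a',b',A',B')$, consider the conditions
\begin{equation}
\label{eq:cross}
u \in (A' \cup \{a',b'\}) \cap (B \cup \{a,b\})
\qquad\text{and}\qquad
v \in (A \cup \{a,b\}) \cap (B' \cup \{a',b'\}).
\end{equation}
The arcs~$\alpha$ and~$\alpha'$ \defn{cross} if \eqref{eq:cross} holds for some~$u \ne v$.
A \defn{non-crossing arc diagram} is a set of arcs in which no two distinct arcs cross.
A \defn{semi-crossing arc bidiagram} is a disjoint union~$\delta_\vee \sqcup \delta_\wedge$ of two non-crossing arc diagrams such that for no~$\alpha \in \delta_\vee$ and~$\alpha' \in \delta_\wedge$ is there~$u < v$ with
\begin{equation}
\label{eq:semicross}
u \in (A' \cup \{a'\}) \cap (B \cup \{a\})
\qquad\text{and}\qquad
v \in (A \cup \{b\}) \cap (B' \cup \{b'\}).
\end{equation}
These bidiagrams are the faces of the \defn{semi-crossing complex}, which has two vertices~$\alpha_\vee$ and~$\alpha_\wedge$ for each arc~$\alpha$.
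\end{definition}

The \defn{arc of} a descent~$ba$ or an ascent~$ab$ of~$\sigma$ is~$(a,b,A,B)$, where $A$ (resp.~$B$) is the set of letters of~${]a,b[}$ located to its left (resp.~right).
We write~$\dj(\sigma)$ for the set of arcs of the descents of~$\sigma$, and~$\dm(\sigma)$ for the set of arcs of its ascents.

\subsection{Crossings as inequalities}
\label{subsec:crossings}

For an arc~$\alpha = (a,b,A,B)$, let
\[
j_\alpha = 1 \cdots (a-1) \; A^\uparrow \; b \, a \; B^\uparrow \; (b+1) \cdots n
\qquad\text{and}\qquad
m_\alpha = n \cdots (b+1) \; A^\downarrow \; a \, b \; B^\downarrow \; (a-1) \cdots 1,
\]
where the arrows indicate that a set is listed increasingly or decreasingly.
Thus $j_\alpha$ (resp.~$m_\alpha$) is the only permutation with a single descent (resp.~ascent) whose arc is~$\alpha$.
Hence $\alpha \mapsto j_\alpha$ and~$\alpha \mapsto m_\alpha$ are bijections onto the permutations with a single lower (resp.~upper) cover.
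We read on these words that
\begin{equation}
\label{eq:inv}
\begin{aligned}
\inv(j_\alpha) & = \set{(u,v)}{u < v, \; u \in B \cup \{a\}, \; v \in A \cup \{b\}}, \\
\ninv(m_\alpha) & = \set{(u,v)}{u < v, \; u \in A \cup \{a\}, \; v \in B \cup \{b\}}.
\end{aligned}
\end{equation}
Both sets contain~$(a,b)$, so that~$j_\alpha \not\le m_\alpha$.

\begin{lemma}
\label{lem:crossings}
Let~$\alpha$ and~$\alpha'$ be two arcs.
\begin{enumerate}[(i)]
\item No~$u < v$ satisfies~\eqref{eq:semicross} if and only if~$j_\alpha \le m_{\alpha'}$.
\item The arcs~$\alpha$ and~$\alpha'$ do not cross if and only if~$j_\alpha \le m_{\alpha'}$ and~$j_{\alpha'} \le m_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:inv}, Condition~\eqref{eq:semicross} says that~$(u,v) \in \inv(j_\alpha) \cap \ninv(m_{\alpha'})$, which gives~(i).
In~\eqref{eq:cross}, both~$u$ and~$v$ lie in~$[a,b] \cap [a',b']$.
If~$u < v$, then $u \notin \{b,b'\}$ and~$v \notin \{a,a'\}$, so \eqref{eq:cross} is~\eqref{eq:semicross}.
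The case~$v < u$ is the same with~$\alpha$ and~$\alpha'$ exchanged.
\end{proof}

\subsection{Descents and upper bounds}
\label{subsec:descents}

Our first lemma splits the permutations below~$\sigma$ according to one descent of~$\sigma$.
The second one recovers~$\sigma$ from all its descents.

\begin{lemma}
\label{lem:oneDescent}
Let~$\alpha = (a,b,A,B) \in \dj(\sigma)$ and~$\rho \le \sigma$.
If~$(a,b) \in \inv(\rho)$, then~$j_\alpha \le \rho$.
Otherwise,~$\rho \le m_\alpha$.
\end{lemma}

\begin{proof}
The word~$\sigma$ contains the letters of~$A$, then~$ba$, then the letters of~$B$.
So all pairs of~$\ninv(m_\alpha)$ other than~$(a,b)$ are non-inversions of~$\sigma$, hence of~$\rho$.
If~$(a,b) \notin \inv(\rho)$, this gives~$\rho \le m_\alpha$.
If~$(a,b) \in \inv(\rho)$, it shows that in~$\rho$ the letters of~$A$ precede~$b$, which precedes~$a$, which precedes the letters of~$B$.
Thus~$j_\alpha \le \rho$.
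\end{proof}

\begin{lemma}
\label{lem:allDescents}
We have~$\sigma \le \tau$ if and only if~$j_\alpha \le \tau$ for all~$\alpha \in \dj(\sigma)$.
\end{lemma}

\begin{proof}
Each~$j_\alpha$ is below~$\sigma$ by \cref{lem:oneDescent}, which gives one direction.
For the other, we show that each~$(u,v) \in \inv(\sigma)$ is in~$\inv(\tau)$, by induction on~$v-u$.
Consider the factor~$v \cdots u$ of~$\sigma$.
If it contains a letter~$w \in {]u,v[}$, then $(u,w)$ and~$(w,v)$ are inversions of~$\tau$ by induction, hence so is~$(u,v)$.
Otherwise, it jumps over~${]u,v[}$ at some descent~$ba$ with~$a \le u < v \le b$.
The arc~$\alpha = (a,b,A,B)$ of this descent has~$v \in A \cup \{b\}$ and~$u \in B \cup \{a\}$, so~$(u,v) \in \inv(j_\alpha) \subseteq \inv(\tau)$.
\end{proof}

Any subset of~$\Sn$ has the upper bound~$n \cdots 21$, and therefore has a minimal upper bound.

\begin{proposition}
\label{prop:join}
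Let~$\sigma$ be a minimal upper bound of~$S \subseteq \Sn$.
Then each~$j_\alpha$ with~$\alpha \in \dj(\sigma)$ is below an element of~$S$, and $\sigma$ is the least upper bound of~$S$.
In particular, the weak order is a lattice.
\end{proposition}

\begin{proof}
Let~$\alpha$ be the arc of a descent~$ba$ of~$\sigma$.
Some~$\rho \in S$ has the inversion~$(a,b)$, since otherwise swapping~$b$ and~$a$ would give a smaller upper bound.
Then~$j_\alpha \le \rho$ by \cref{lem:oneDescent}.
Any upper bound of~$S$ is thus above all these~$j_\alpha$, and so above~$\sigma$ by \cref{lem:allDescents}.
\end{proof}

\subsection{Non-crossing arc diagrams}
\label{subsec:NCADs}

We can now reprove~\cite[Thms.~2.4 \& 3.1]{Rea15}.
The last paragraph of the proof takes the place of the acyclicity argument.

\begin{proposition}
\label{prop:NCAD}
The canonical join (resp.~meet) representation of~$\sigma \in \Sn$ is~$\set{j_\alpha}{\alpha \in \dj(\sigma)}$ (resp.~$\set{m_\alpha}{\alpha \in \dm(\sigma)}$).
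Both~$\dj$ and~$\dm$ are bijections from~$\Sn$ to the non-crossing arc diagrams.
\end{proposition}

\begin{proof}
Reading words backwards reverses the weak order and exchanges descents with ascents.
On arcs it exchanges~$A$ with~$B$, which preserves crossings.
It thus suffices to treat~$\dj$.

Let~$\alpha \ne \beta$ in~$\dj(\sigma)$.
By~\eqref{eq:inv}, the two letters of an inversion of~$j_\beta$ are separated in~$\sigma$ by the gap in the middle of the descent of~$\beta$.
The two letters of the descent of~$\alpha$ are not.
As~$j_\beta \le \sigma$, \cref{lem:oneDescent} gives~$j_\beta \le m_\alpha$.
Hence $\dj(\sigma)$ is non-crossing by \cref{lem:crossings}.
Moreover, the set~$\set{j_\alpha}{\alpha \in \dj(\sigma)}$ has join~$\sigma$ by \cref{lem:allDescents}, and is irredundant since $m_\alpha$ is above all its elements except~$j_\alpha$.
It is canonical by \cref{prop:join}.
In particular, $\dj$ is injective.

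Finally, let~$\delta$ be any non-crossing arc diagram and let~$\sigma = \bigvee_{\beta \in \delta} j_\beta$.
Suppose that some~$\alpha \in \delta$ is not in~$\dj(\sigma)$.
For each~$\gamma \in \dj(\sigma)$, \cref{prop:join} provides~$\beta \in \delta$ with~$j_\gamma \le j_\beta$.
If~$\beta \ne \alpha$, then~$j_\gamma \le j_\beta \le m_\alpha$ by \cref{lem:crossings}.
If~$\beta = \alpha$, then~$j_\gamma < j_\alpha$, so~$j_\gamma \le m_\alpha$ by \cref{lem:oneDescent} applied to the descent of~$j_\alpha$.
\cref{lem:allDescents} now yields~$j_\alpha \le \sigma \le m_\alpha$, a contradiction.
Hence~$\delta \subseteq \dj(\sigma)$, and equality holds by irredundancy.
\end{proof}

\begin{remark}
\label{rem:sorting}
The proof shows that~$\dj$ is inverted by sorting.
Given~$\delta$, start from~$n \cdots 21$ and swap descents in any order, never removing a pair of~$\bigcup_{\beta \in \delta} \inv(j_\beta)$.
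When no swap remains, the permutation is a minimal upper bound of the~$j_\beta$, so its diagram is~$\delta$.
For instance, the arcs~$(1,3,\{2\},\varnothing)$ and~$(3,4,\varnothing,\varnothing)$ protect the pairs~$(1,2)$, $(1,3)$ and~$(3,4)$, and the sorting reads~$4321 \to 4231 \to 2431$.
\end{remark}

\subsection{Semi-crossing arc bidiagrams}
\label{subsec:SCABs}

We arrive at the main theorem of~\cite[Sect.~3.3]{AP}.

\begin{theorem}
\label{thm:main}
The weak order on~$\Sn$ is a semidistributive lattice, and its intervals are in bijection with the semi-crossing arc bidiagrams via~$[\sigma,\tau] \mapsto \dj(\sigma) \sqcup \dm(\tau)$.
The map~$\alpha_\vee \mapsto j_\alpha$, $\alpha_\wedge \mapsto m_\alpha$ is an isomorphism from the semi-crossing complex to the canonical complex of the weak order.
In particular, the latter is flag.
\end{theorem}

\begin{proof}
Semidistributivity is contained in \cref{prop:NCAD}, by which every pair of non-crossing arc diagrams is~$(\dj(\sigma), \dm(\tau))$ for a unique pair~$(\sigma,\tau)$.
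Since~$\sigma = \bigvee_{\alpha \in \dj(\sigma)} j_\alpha$ and~$\tau = \bigwedge_{\beta \in \dm(\tau)} m_\beta$, we have~$\sigma \le \tau$ exactly when~$j_\alpha \le m_\beta$ for all~$\alpha \in \dj(\sigma)$ and~$\beta \in \dm(\tau)$.
By \cref{lem:crossings}, this means that $\dj(\sigma) \sqcup \dm(\tau)$ is semi-crossing.
The given map is a bijection on vertices (\cref{subsec:crossings}), and it sends this bidiagram to the face of~$[\sigma,\tau]$ by \cref{prop:NCAD}.
Flagness holds because bidiagrams are defined by conditions on pairs of arcs.
\end{proof}


\section{Quotients of the weak order}
\label{sec:quotients}

In this section, we fix a lattice congruence~$\equiv$ of the weak order.
We describe the canonical complex of the quotient (\cref{subsec:quotientComplex}), and then its Kreweras maps (\cref{subsec:Kreweras}).
As for any finite lattice, the classes are intervals, and for two classes~$X$ and~$Y$ the conditions~$X \le Y$, $\min X \le \min Y$ and~$\min X \le \max Y$ are equivalent, see~\cite[Sect.~9-5]{Rea16}.
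We write~$j_\star$ for the lower cover of a join irreducible~$j$, and~$I$ for the set of \defn{uncontracted} arcs, those with~$j_\alpha \not\equiv (j_\alpha)_\star$.

\subsection{Canonical complexes of quotients}
\label{subsec:quotientComplex}

The following statement is from~\cite[Sect.~3.3]{AP}.
We include the standard argument of~\cite[Sect.~9-5]{Rea16} which reduces it to \cref{thm:main}.

\begin{corollary}
\label{coro:quotient}
The map~$[X,Y] \mapsto \dj(\min X) \sqcup \dm(\max Y)$ is a bijection from the intervals of~$\Sn/{\equiv}$ to the semi-crossing arc bidiagrams with all arcs in~$I$.
The canonical complex of~$\Sn/{\equiv}$ is isomorphic to the complex of these bidiagrams.
\end{corollary}

\begin{proof}
Let~$\sigma'$ be obtained from~$\sigma$ by swapping a descent with arc~$\alpha$.
Comparing inversion sets gives~$j_\alpha \vee \sigma' = \sigma$ and~$j_\alpha \wedge \sigma' = (j_\alpha)_\star$, so $\sigma' \not\equiv \sigma$ if and only if~$\alpha \in I$.
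Note that $\alpha$ is also the arc of the new ascent of~$\sigma'$.
Hence $\sigma$ is minimal (resp.~maximal) in its class if and only if~$\dj(\sigma) \subseteq I$ (resp.~$\dm(\sigma) \subseteq I$), and the bijection follows from \cref{thm:main}.

Now let~$\sigma = \min X$.
The classes of the~$j_\alpha$ for~$\alpha \in \dj(\sigma)$ have join~$X$.
They are irredundant, since the join of only some of these~$j_\alpha$ is strictly below~$\sigma$.
For any family of classes with join~$X$, the minima of these classes are below~$\sigma$ and their join is in~$X$, so this join is~$\sigma$.
Each~$j_\alpha$ is then below one of these minima by \cref{prop:join}.
We have thus found the canonical join representation of~$X$.
In particular, the join irreducible classes are those of the~$j_\alpha$ with~$\alpha \in I$, which are distinct since each such~$j_\alpha$ is minimal in its class.
The same holds dually for meets.
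\end{proof}

\subsection{Kreweras maps}
\label{subsec:Kreweras}

The \defn{Kreweras maps} of the quotient exchange~$\dm(\max X)$ and~$\dj(\min X)$ for each class~$X$.
By \cref{rem:sorting} and duality, computing them amounts to reading~$\dj(\min X)$ on a permutation~$\sigma \in X$.
Here we use one outside result~\cite[Thm.~4.4]{Rea15}: if~$(a,b,A,B) \in I$ and~$a \le u < v \le b$, then the \defn{subarc}~$(u, v, A \cap {]u,v[}, B \cap {]u,v[})$ is in~$I$.
We order arcs by~$\alpha \le \beta$ if~$j_\alpha \le j_\beta$.

\begin{definition}
An arc~$\alpha = (a,b,A,B)$ is \defn{tight} in~$\sigma$ if in~$\sigma$ the letters of~$A$ precede~$b$, which precedes~$a$, which precedes the letters of~$B$.
We write~$T(\sigma)$ for the set of these arcs.
\end{definition}

A tight arc satisfies~$j_\alpha \le \sigma$, and it remains tight in any~$\rho \le \sigma$ having the inversion~$(a,b)$.
It is also below an arc of~$\dj(\sigma)$.
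Indeed, the second case in the proof of \cref{lem:allDescents} provides~$\gamma \in \dj(\sigma)$ with~$(a,b) \in \inv(j_\gamma)$, and we can take~$\rho = j_\gamma$.

\begin{proposition}
\label{prop:Kreweras}
If~$\pi$ is the minimum of the class of~$\sigma$, then $\dj(\pi)$ is the set of maximal elements of~$T(\sigma) \cap I$.
\end{proposition}

\begin{proof}
Since $\dj(\pi)$ is an antichain and each arc of~$T(\pi)$ is below one of its arcs, it suffices to prove that~$\dj(\pi) \subseteq T(\sigma) \cap I \subseteq T(\pi)$.
If~$\alpha \in T(\sigma) \cap I$, then $j_\alpha$ is below~$\sigma$ and minimal in its class, so~$j_\alpha \le \pi \le \sigma$ and~$\alpha \in T(\pi)$.

Now let~$\alpha = (a,b,A,B) \in \dj(\pi) \subseteq I$.
The set~$\inv(\sigma) \cap \ninv(m_\alpha)$ contains~$(a,b)$.
Choose~$(u,v)$ in it with~$v-u$ minimal.
By minimality and~\eqref{eq:inv}, the letters of~$A \cap {]u,v[}$ precede~$v$ in~$\sigma$, and those of~$B \cap {]u,v[}$ follow~$u$.
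The subarc of~$\alpha$ from~$u$ to~$v$ is thus in~$T(\sigma) \cap I \subseteq T(\pi)$, so~$(u,v) \in \inv(\pi)$.
But $(a,b)$ is the only inversion of~$\pi$ in~$\ninv(m_\alpha)$, as seen in the proof of \cref{lem:oneDescent}.
This subarc is therefore~$\alpha$ itself.
\end{proof}

\begin{remark}
The algorithm of~\cite[Sect.~3.5]{AP} forms the set~$U$ of arcs of~$I$ below an arc of~$\dj(\sigma)$, discards those that can be cut at an interior point into two subarcs in~$U$, and returns the maximal remaining arcs.
It agrees with \cref{prop:Kreweras}, because the remaining arcs are exactly those of~$T(\sigma) \cap I$.

Indeed, we have seen that~$T(\sigma) \cap I \subseteq U$.
If~$(a,b,A,B)$ is discarded by a cut at~$p$, then $p$ lies between~$b$ and~$a$ in~$\sigma$, so this arc is not tight.
Conversely, suppose that~$\alpha = (a,b,A,B) \in U$ is not tight.
As it is below the arc of a descent, all of~$A \cup \{b\}$ precedes all of~$B \cup \{a\}$ in~$\sigma$ by~\eqref{eq:inv}.
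So some letter of~$A$ follows~$b$, or some letter of~$B$ precedes~$a$.
Cut~$\alpha$ at the largest such letter of~$A$ in the first case, and at the smallest such letter of~$B$ in the second.
One piece is tight, the other is below~$\alpha$, and both are in~$I$, so both are in~$U$.
\end{remark}

We end with the conjecture of~\cite[Sect.~3.3]{AP} on the inclusion minimal intervals of the quotient, that is, on single classes.
Two arcs \defn{cross in their interiors} when \eqref{eq:cross} holds for some~$u \ne v$, neither of which is an endpoint of both arcs (compare~\cite[Sect.~1]{Rea15}).

\begin{corollary}
For any class~$[\sigma,\tau]$ of~$\equiv$, no two arcs of~$\dj(\sigma) \sqcup \dm(\tau)$ cross in their interiors.
\end{corollary}

\begin{proof}
We only need to consider~$\alpha = (a,b,A,B) \in \dj(\sigma)$ and~$\alpha' = (a',b',A',B') \in \dm(\tau)$.
By \cref{prop:Kreweras} and its dual, in both~$\sigma$ and~$\tau$ the letters of~$A$ precede~$a$ and~$b$ while the letters of~$B$ follow them, and likewise for~$\alpha'$.
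Let~$u,v$ witness an interior crossing.
In~$\sigma$, the letter~$v$ precedes~$u$ unless~$\{u,v\} = \{a,b\}$, and $u$ precedes~$v$ unless~$\{u,v\} = \{a',b'\}$.
So one of these equalities holds.
In the first case, $u \in A'$ and~$v \in B'$, so $a'$ separates the letters of the descent~$ba$ of~$\sigma$.
In the second, $v \in A$ and~$u \in B$, so $a$ separates the letters of the ascent~$a'b'$ of~$\tau$.
Both are impossible.
\end{proof}


\begin{thebibliography}{RST21}

\bibitem[AP23]{AP}
D.~Albertin and V.~Pilaud.
The canonical complex of the weak order.
\emph{Order}, 40, 2023. arXiv:2111.11553.

\bibitem[Bar19]{Bar}
E.~Barnard.
The canonical join complex.
\emph{Electron. J. Combin.}, 26(1), 2019. arXiv:1610.05137.

\bibitem[BC26]{BC}
J.~Berggren and C.~Chenevi\`ere.
Extended abstract: Canonical join complex and cubical coordinates for all framing lattices.
arXiv:2605.15319, 2026.

\bibitem[BH22]{BH}
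E.~Barnard and E.~J. Hanson.
Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories.
arXiv:2209.11734, 2022.

\bibitem[DC94]{DC}
V.~Duquenne and A.~Cherfouh.
On permutation lattices.
\emph{Math. Social Sci.}, 27(1):73--89, 1994.

\bibitem[GR63]{GR}
G.~Th. Guilbaud and P.~Rosenstiehl.
Analyse alg\'ebrique d'un scrutin.
\emph{Math. Sci. Humaines}, 4:9--33, 1963.

\bibitem[Pil21]{Pil}
V.~Pilaud.
Acyclic reorientation lattices and their lattice quotients.
arXiv:2111.12387, 2021.

\bibitem[Rea15]{Rea15}
N.~Reading.
Noncrossing arc diagrams and canonical join representations.
\emph{SIAM J. Discrete Math.}, 29(2):736--750, 2015. arXiv:1405.6904.

\bibitem[Rea16]{Rea16}
N.~Reading.
Lattice theory of the poset of regions.
In \emph{Lattice Theory: Special Topics and Applications, Vol.~2}. Birkh\"auser, 2016.

\bibitem[RST21]{RST}
N.~Reading, D.~E. Speyer, and H.~Thomas.
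The fundamental theorem of finite semidistributive lattices.
\emph{Selecta Math. (N.S.)}, 27, 2021. arXiv:1907.08050.

\end{thebibliography}

\end{document}
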